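\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\vb}[1]{\bm{#1}}
\newcommand{\eps}{\varepsilon}

\title[Congruence preserving expansions]{A short proof of a theorem on congruence preserving expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aichinger and Horv\'ath determined when a finite nilpotent algebra of finite
  type that factors into algebras of prime power order and lies in a congruence
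  modular variety has infinitely many polynomially inequivalent congruence
  preserving expansions. We give a short proof of their full theorem, using
  interpolation along lexicographic orders and degrees of polynomials over a
  finite field.
\end{abstract}

\maketitle

\section{The result}

The polynomial functions of an algebra $\ab{A}$ form a clone $\Pol(\ab{A})$,
which lies inside the clone $\Comp(\ab{A})$ of all operations preserving every
congruence of $\ab{A}$. A \emph{congruence preserving expansion} of $\ab{A}$ is
an algebra on $A$ whose clone of polynomial functions belongs to
\[
  \C(\ab{A}) := \{ C \mid C \text{ is a clone and }
                   \Pol(\ab{A}) \subseteq C \subseteq \Comp(\ab{A}) \},
\]
and two expansions are \emph{polynomially equivalent} if they yield the same
clone. Aichinger and Horv\'ath \cite{AH} showed that for many nilpotent
algebras, the congruence lattice alone decides whether $\C(\ab{A})$ is finite.
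The deciding property was introduced in \cite{AMu}: a bounded lattice
\emph{splits strongly} if it has elements $\delta, \eps$ such that
\begin{equation} \label{eq:split}
  0 < \eps \le \delta < 1, \text{ and every element } \alpha \text{ satisfies }
  \alpha \le \delta \text{ or } \alpha \ge \eps.
\end{equation}
An algebra is of \emph{finite type} if it has finitely many fundamental
operations. A finite algebra $\ab{A}$ has \emph{few subpowers} if the logarithm
of the number of subalgebras of $\ab{A}^n$ is bounded by a polynomial in $n$.
The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorem~1]{AH}}] \label{thm:main}
  For a finite algebra $\ab{A}$ of finite type with few subpowers, the
  following conditions are equivalent:
  \begin{enumerate}
    \item \label{it:1} There are infinitely many polynomially inequivalent
      congruence preserving expansions of $\ab{A}$.
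    \item \label{it:2} The set $\C(\ab{A})$ is infinite.
    \item \label{it:3} Some clone in $\C(\ab{A})$ is not finitely generated.
  \end{enumerate}
  Suppose in addition that $\ab{A} \cong \ab{A}_1 \times \cdots \times \ab{A}_s$,
  where the $\ab{A}_i$ are nilpotent and their orders are pairwise coprime prime
  powers. Then these conditions are also equivalent to each of the following:
  \begin{enumerate}
    \setcounter{enumi}{3}
    \item \label{it:4} At least one of the lattices $\Con(\ab{A}_i)$ splits strongly.
    \item \label{it:5} The lattice $\Con(\ab{A})$ splits strongly.
  \end{enumerate}
\end{thm}

We compare the two proofs. For \eqref{it:3}$\Rightarrow$\eqref{it:5}, the proof
in \cite{AH} decomposes each expansion into a supernilpotent factor and simple
factors \cite{AMu}, which requires higher commutators. It treats the two kinds
of factors by results from \cite{ALM} and \cite{HH}, and reassembles them using
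\cite{KM}. We replace all of this by one interpolation argument
(Lemma~\ref{lem:arity}), which needs neither commutators nor a decomposition,
and which bounds the arity of the generators by $\max(m,3)$, where $m$ is the
number of atoms of $\Con(\ab{A})$. This argument seems to be new. The idea of
assigning one variable to each atom is taken from the proof of
\cite[Lemma~3.3]{AMu}, and lexicographic orders were applied to Mal'cev clones
in \cite{Ai10}.

For \eqref{it:4}$\Rightarrow$\eqref{it:3}, we adjoin the same operations as in
\cite{AH}. There, one shows that the expansion is nilpotent and then applies
Kearnes's bound on the rank of commutator terms \cite{Ke}. We estimate degrees
in coordinates instead. The coordinates go back to \cite[Chapter~7]{FM}, and
the degree estimate is a crude form of those in \cite{Ai19} and
\cite[Section~3]{KK}. The same coordinates also give the congruences of the
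direct product, which \cite{AH} obtains by counting congruence classes.

For \eqref{it:2}$\Rightarrow$\eqref{it:3}, \cite{AH} combines a descending
chain condition for clones with the theory of maximal subclones. We use the
pigeonhole principle and Lemma~\ref{lem:isolated}. That lemma is a consequence
of \cite{AMM}; we prove it directly by the method of \cite{Ai10}, with a
parallelogram term used as in \cite[Lemma~4.2]{AMa}.

Besides basic properties of congruences and of the binary commutator, we quote
only the following four facts.
\begin{itemize}
  \item[(F1)] A finite algebra with few subpowers generates a congruence
    modular variety and has an edge term \cite{BIM}. Hence, for some
    $k \in \N$, it has a $(1,k)$-parallelogram term \cite[Theorem~3.5]{KS}.
    This is a term $P$ of arity $k+4$ such that
    \begin{equation} \label{eq:P}
      P(x,x,y,z,y,\ldots,y) = y \quad \text{and} \quad
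      P(y,x,x,y,y_1,\ldots,y_k) = y,
    \end{equation}
    the latter whenever at most one of $y_1,\ldots,y_k$ differs from $y$.
  \item[(F2)] In every infinite sequence of words over a finite alphabet, some
    word is a subsequence of a later one \cite{Hi}.
  \item[(F3)] A nilpotent algebra in a congruence modular variety has a Mal'cev
    term, that is, a term $d$ with $d(x,y,y) = d(y,y,x) = x$
    \cite[Theorem~6.2]{FM}.
  \item[(F4)] If $\ab{B}$ has a Mal'cev term $d$ and $\eps \in \Con(\ab{B})$
    satisfies $[1,\eps] = 0$, then every $f \in \Pol(\ab{B})$ satisfies
    \[
      f(d(\vb{x},\vb{y},\vb{z})) = d(f(\vb{x}), f(\vb{y}), f(\vb{z}))
      \quad \text{whenever } \vb{x} \equiv_{\eps} \vb{y},
    \]
    where $d$ acts on tuples entrywise
    (\cite[Proposition~5.7]{FM}; see also \cite[Lemma~3.3]{Ai19}).
\end{itemize}
Sections~\ref{sec:int} and~\ref{sec:tri} contain the lemmas, and
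Theorem~\ref{thm:main} is derived from them in Section~\ref{sec:proof}.

\section{Interpolation} \label{sec:int}

We write $C^{[n]}$ for the set of $n$-ary members of a clone $C$; it determines
the members of smaller arity as well. The congruence generated by a pair
$(o,c)$ is denoted by $\Theta(o,c)$. In an algebra $\ab{A}$ with a Mal'cev term,
every reflexive compatible binary relation is a congruence, and so
\begin{equation} \label{eq:theta}
  \Theta(o,c) = \{ (u(o), u(c)) \mid u \in \Pol(\ab{A})^{[1]} \}.
\end{equation}

\begin{de}
  Let $D$ be a clone on a finite set $A$, let $f \colon A^n \to A$ be an
  operation outside $D$, and let $A^n$ be linearly ordered. There is a least
  $\vb{a} \in A^n$ such that no member of $D^{[n]}$ agrees with $f$ at all
  $\vb{x} \le \vb{a}$. By minimality, some $g \in D^{[n]}$ agrees with $f$ at
  all $\vb{x} < \vb{a}$. We call $(\vb{a}, g)$ an \emph{obstruction} for $f$
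  in $D$.
\end{de}

\begin{lem} \label{lem:arity}
  Let $\ab{A}$ be a finite algebra with a Mal'cev term $d$. Suppose that
  $\Con(\ab{A})$ does not split strongly and has $m$ atoms, and let
  $N := \max(m,3)$. Then every $C \in \C(\ab{A})$ is generated by $C^{[N]}$.
\end{lem}

\begin{proof}
  Let $\eps_1, \ldots, \eps_m$ be the atoms. For $i \le m$, call two elements of
  $A$ \emph{$i$-adjacent} if they are related by a congruence that is not
  strictly above $\eps_i$. The join $\delta$ of all such congruences contains
  $\eps_i$, and each congruence is below $\delta$ or above $\eps_i$. Since
  $\Con(\ab{A})$ does not split strongly, $\delta = 1$. Thus $i$-adjacency makes
  $A$ a connected graph. Listing its vertices by distance from a fixed vertex,
  we get a linear order $<_i$ on $A$ in which every element but the least is
  $i$-adjacent to a smaller one. For $i > m$, let $<_i$ be any linear order
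  on $A$.

  Let $D$ be the clone generated by $C^{[N]}$; it contains $d$ and all
  constants. Suppose that $f \in C \setminus D$ has minimal arity $n$. Then
  $n > N$. Order $A^n$ lexicographically, using $<_i$ in position $i$. Let
  $(\vb{a},g)$ be an obstruction for $f$ in $D$, and put $o := g(\vb{a})$ and
  $c := f(\vb{a})$, so that $o \ne c$. Call an $n$-ary operation a \emph{step}
  if its value is $o$ at all $\vb{x} < \vb{a}$ and $c$ at $\vb{a}$. Then
  $h := d(f,g,o)$ is a step in $C$. It suffices to find a step $h'$ in $D$,
  because then $d(h',o,g) \in D$ agrees with $f$ at all $\vb{x} \le \vb{a}$,
  contrary to the choice of $\vb{a}$.

  Choose $i \le m$ with $\eps_i \le \Theta(o,c)$. If $a_i$ is the least element
  for $<_i$, then replacing $x_i$ by $a_i$ never increases a tuple $\vb{x}$. So
  $h'(\vb{x}) := h(x_1,\ldots,x_{i-1},a_i,x_{i+1},\ldots,x_n)$ is a step. It
  comes from an $(n-1)$-ary member of $C$, and hence lies in $D$.

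  Otherwise there are $b <_i a_i$ and a congruence $\alpha$ that contains
  $(b,a_i)$ and is not strictly above $\eps_i$. Changing $a_i$ to $b$ in
  $\vb{a}$ changes the value of $h$ from $c$ to $o$. As $h$ preserves $\alpha$,
  we get $\eps_i \le \Theta(o,c) \le \alpha$, and therefore
  $\alpha = \Theta(o,c)$. By \eqref{eq:theta}, some unary polynomial $u$
  satisfies $u(o) = b$ and $u(c) = a_i$. Since $i < n$, we can merge the
  variables $x_i$ and $x_{i+1}$ as follows:
  \begin{align*}
    e(y,z) &:= u\big(h(a_1,\ldots,a_{i-1},\, y,\, z,\, a_{i+2},\ldots,a_n)\big), \\
    h'(\vb{x}) &:= h\big(x_1,\ldots,x_{i-1},\, e(x_i,x_{i+1}),\, a_{i+1},\,
                         x_{i+2},\ldots,x_n\big).
  \end{align*}
  The operation $h'$ is composed of two members of $C$, of arities $n-1$
  and~$2$, so $h' \in D$. Since $e(a_i,a_{i+1}) = a_i$, we have
  $h'(\vb{a}) = c$. Now let $\vb{x} < \vb{a}$, and let $l$ be the first
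  position in which these tuples differ. In the definition of $h'(\vb{x})$, the
  argument of $h$ begins with $x_1,\ldots,x_l$ if $l < i$, it begins with
  $a_1,\ldots,a_{i-1},b$ if $l \in \{i,i+1\}$, and it equals $\vb{x}$ if
  $l > i+1$. In each case it is smaller than $\vb{a}$, so $h'(\vb{x}) = o$.
  Thus $h'$ is a step.
\end{proof}

\begin{lem} \label{lem:isolated}
  Let $C$ be a clone on a finite set $A$ that contains all constants and an
  operation $P$ satisfying \eqref{eq:P}. Then there is $N \in \N$ such that no
  clone $E \supsetneq C$ satisfies $E^{[N]} = C^{[N]}$.
\end{lem}

\begin{proof}
  Suppose not. For $j = 1, 2, \ldots$, choose a clone $E_j \supsetneq C$ that
  agrees with $C$ in all arities up to $\max(|A|^k, n_1, \ldots, n_{j-1})$,
  choose $f_j \in E_j \setminus C$, and let $n_j$ be its arity. Fix a linear
  order on $A$, order the powers of $A$ lexicographically, and let
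  $(\vb{a}_j, g_j)$ be an obstruction for $f_j$ in $C$. The pair
  $(g_j(\vb{a}_j), f_j(\vb{a}_j))$ has the same value $(o,c)$ for infinitely
  many $j$. By (F2), there are $i < j$ among these indices such that $\vb{a}_i$
  is a subsequence of $\vb{a}_j$. We write $f, g, \vb{a}$ for
  $f_i, g_i, \vb{a}_i$.

  Fix an occurrence of $\vb{a}$ in $\vb{a}_j$. In $g_j$ and $f_j$, substitute
  the entries of $\vb{a}_j$ for the variables outside this occurrence. This
  gives operations $u$ and $v$, respectively, in $E_j^{[n_i]} = C^{[n_i]}$.
  Inserting these entries into a tuple $\vb{x} < \vb{a}$ yields a tuple below
  $\vb{a}_j$, so
  \[
    u(\vb{x}) = v(\vb{x}) \text{ for all } \vb{x} < \vb{a}, \qquad
    u(\vb{a}) = o, \qquad v(\vb{a}) = c.
  \]

  We show by induction on $|S|$ that for every set $S$ of tuples below
  $\vb{a}$, some member of $C$ agrees with $f$ on $S \cup \{\vb{a}\}$. For the
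  largest such $S$, this contradicts the choice of $\vb{a}$. If $|S| < k$, then
  the matrix whose rows are the tuples in $S \cup \{\vb{a}\}$ has at most
  $|A|^k$ distinct columns. Identifying the variables of $f$ that belong to
  equal columns does not change its values on these rows. The resulting member
  of $E_i$ depends on at most $|A|^k$ variables and so lies in $C$. If
  $|S| \ge k$, take distinct $\vb{s}_1, \ldots, \vb{s}_k \in S$, and let
  $w_l \in C$ agree with $f$ on $(S \setminus \{\vb{s}_l\}) \cup \{\vb{a}\}$.
  Then $P(g,u,v,g,w_1,\ldots,w_k) \in C$ agrees with $f$ at $\vb{a}$ by the
  first identity in \eqref{eq:P}, and on $S$ by the second.
\end{proof}

\section{Triangular operations} \label{sec:tri}

\begin{de}
  Let $p$ be a prime, let $V_1, \ldots, V_r$ be nonzero finite vector spaces
  over $\F_p$, and let $B := V_1 \times \cdots \times V_r$. For
  $\vb{x} \in B^n$, let $\vb{x}^{(j)} \in V_j^n$ be the tuple of $j$th
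  components. An operation $f \colon B^n \to B$ is \emph{triangular} if for
  every $j$ there are a linear map $L_j$ and an arbitrary map $T_j$ (a constant
  if $j = 1$) with
  \begin{equation} \label{eq:tri}
    f(\vb{x})^{(j)} = L_j(\vb{x}^{(j)}) + T_j(\vb{x}^{(1)}, \ldots, \vb{x}^{(j-1)}).
  \end{equation}
\end{de}

Projections and compositions of triangular operations are triangular, so these
operations form a clone.

\begin{lem} \label{lem:coord}
  Let $\ab{B}$ be a nilpotent algebra with a Mal'cev term $d$ whose order is a
  power of $p$, and let $\eps$ be an atom of $\Con(\ab{B})$. Then $B$ can be
  identified with a product $V_1 \times \cdots \times V_r$ as above in such a
  way that all polynomial functions are triangular and $\eps$ is the kernel of
  the projection onto $V_1 \times \cdots \times V_{r-1}$.
\end{lem}

\begin{proof}
  Nilpotency gives $[1,\eps] < \eps$, so $[1,\eps] = 0$ and (F4) applies. Fix
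  $o \in B$, let $V := o/\eps$, and put $v + x := d(v,o,x)$ for $v \in V$ and
  $x \in B$. For $u, v \in V$ and $w,x,y,z \in B$, (F4) with $f = d$ yields the
  following identities; the triples $\vb{x},\vb{y},\vb{z}$ used are listed on
  the right.
  \begin{align*}
    (u+v)+x &= u+(v+x) && (u,o,o),\ (o,o,o),\ (v,o,x), \\
    u+v &= v+u && (o,o,v),\ (o,o,o),\ (u,o,o), \\
    d(d(x,y,w),w,z) &= d(x,y,z) \ \text{ if } x \equiv_{\eps} y
       && (x,y,y),\ (y,y,y),\ (w,w,z).
  \end{align*}
  By the third identity, $v \mapsto v+y$ is a bijection from $V$ to $y/\eps$
  with inverse $x \mapsto d(x,y,o)$. Hence $V$ is an abelian group acting
  regularly on each $\eps$-class. For an $n$-ary polynomial $f$ and
  $\vb{v} \in V^n$, put $L_f(\vb{v}) := d(f(\vb{v}), f(o,\ldots,o), o) \in V$.
  Then (F4) and the third identity give
  \begin{equation} \label{eq:lin}
    f(\vb{v} + \vb{x}) = d(f(\vb{v}), f(o,\ldots,o), f(\vb{x}))
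                       = L_f(\vb{v}) + f(\vb{x}).
  \end{equation}
  Applying this to $\vb{u} + (\vb{v} + \vb{x})$, we see that $L_f$ is additive.

  Since $|B| = |V| \cdot |B/\eps|$, the group $V$ has an element $v$ of order
  $p$, and $\eps = \Theta(o,v)$. By \eqref{eq:theta}, every element of $V$ has
  the form $f(v) = L_f(v)$ for a unary polynomial $f$ fixing $o$. So $V$ has
  exponent $p$ and is a vector space over $\F_p$.

  Choose a representative $\rho(y)$ of each class $y \in B/\eps$, and identify
  $(y,v) \in (B/\eps) \times V$ with $v + \rho(y)$. By \eqref{eq:lin}, a
  polynomial $f$ then maps $(\vb{y},\vb{v})$ to
  $(\bar{f}(\vb{y}), L_f(\vb{v}) + T(\vb{y}))$, where $\bar{f}$ is the induced
  polynomial of $\ab{B}/\eps$ and $T(\vb{y})$ is the $V$-component of
  $f(\rho(\vb{y}))$. We take $V$ as the last factor. If $|B/\eps| > 1$, the
  other factors are obtained by induction on the order, applied to
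  $\ab{B}/\eps$ and any of its atoms.
\end{proof}

\begin{lem} \label{lem:degree}
  Let $D$ be a finitely generated clone of triangular operations on $B$, and
  let $b, c \in B$ with $b \ne 0$. If $n$ is large enough, then no
  $f \in D^{[n]}$ satisfies
  \begin{equation} \label{eq:and}
    f(t_1 c, \ldots, t_n c) = t_1 \cdots t_n \, b
    \quad \text{for all } \vb{t} \in \{0,1\}^n.
  \end{equation}
\end{lem}

\begin{proof}
  After choosing bases, every map between finite vector spaces over $\F_p$ is
  given by polynomials over $\F_p$. Let $K \ge 1$ bound the total degrees
  needed for the maps $T_j$ of the finitely many generators of $D$. Then the
  $j$th component of each member of $D$ is given by polynomials of degree at
  most $K^{j-1}$. Indeed, this holds for projections, and it is preserved when
  a generator is applied: in \eqref{eq:tri}, $L_j$ does not raise degrees,
  $T_1$ is constant, and for $j \ge 2$ the map $T_j$ contributes degree at most
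  $K \cdot K^{j-2}$.

  If $n > K^{r-1}$, then the left side of \eqref{eq:and} is given by
  polynomials in $\vb{t}$ in which every monomial misses a variable. Its sum
  over $\{0,1\}^n$ with signs $(-1)^{t_1 + \cdots + t_n}$ is therefore $0$. For
  the right side, this sum is $\pm b$.
\end{proof}

\begin{lem} \label{lem:product}
  Let $\ab{A} = \ab{A}_1 \times \cdots \times \ab{A}_s$ have a Mal'cev term
  $d$, where the $\ab{A}_i$ are nilpotent and their orders are pairwise coprime
  prime powers. Then every congruence of $\ab{A}$ has the form
  $\alpha_1 \times \cdots \times \alpha_s$ with $\alpha_i \in \Con(\ab{A}_i)$.
\end{lem}

\begin{proof}
  Let $\sigma_{y,z}(x) := d(x,y,z)$. Consider a factor $\ab{B}$ with $|B| > 1$
  in the coordinates of Lemma~\ref{lem:coord}. Since $d(x,0,0) = x$, the linear
  parts of $d$ satisfy $L_j(v,0,0) = v$. So $\sigma_{y,z}$, and hence each of
  its powers, adds to every component of $x$ a vector depending only on the
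  earlier components. If such a map fixes the first $j-1$ components, then its
  $p$th power fixes the first $j$. As $p^r$ divides $|B|$, it follows that
  $\sigma_{y,z}^{|B|}$ is the identity on $B$.

  Fix $i$, and choose $M \in \N$ that is $1$ modulo $|A_i|$ and $0$ modulo the
  orders of the other factors. The term $t(y,z) := \sigma_{y,z}^M(y)$ has the
  value $z$ on $\ab{A}_i$ and the value $y$ on the other factors. Let
  $\alpha \in \Con(\ab{A})$, and let $\alpha_i$ be its image in $A_i^2$. This is
  a reflexive compatible relation, hence a congruence. Applying the polynomials
  $z \mapsto t(y,z)$ to the pairs in $\alpha$, we see that two elements of $A$
  are related by $\alpha$ if they agree outside position $i$ and their $i$th
  entries are related by $\alpha_i$. By transitivity,
  $\alpha = \alpha_1 \times \cdots \times \alpha_s$.
\end{proof}

\section{Proof of the main result} \label{sec:proof}

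\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Condition \eqref{it:2} is a restatement of \eqref{it:1}.

  \eqref{it:2}$\Rightarrow$\eqref{it:3}:
  There are only finitely many sets of $N$-ary operations on $A$. So we can
  choose infinite sets $\C(\ab{A}) \supseteq \C_1 \supseteq \C_2 \supseteq \cdots$
  such that all clones in $\C_N$ have the same $N$-ary part. Let $C$ be the
  union of these parts. It agrees with every member of $\C_N$ in all arities up
  to $N$, and is therefore a clone in $\C(\ab{A})$. If $C$ were finitely
  generated, then for large $N$ every member of $\C_N$ would contain $C$. By
  (F1) and Lemma~\ref{lem:isolated}, we would get $\C_N = \{C\}$ for large $N$,
  although $\C_N$ is infinite.

  \eqref{it:3}$\Rightarrow$\eqref{it:2}:
  Let $C \in \C(\ab{A})$. Since $\ab{A}$ is of finite type, the clone generated
  by $C^{[n]}$ lies in $\C(\ab{A})$ for all large $n$. These clones form a chain
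  with union $C$. If $\C(\ab{A})$ is finite, then $C$ is one of them and so is
  finitely generated.

  From now on, let $\ab{A} = \ab{A}_1 \times \cdots \times \ab{A}_s$ be as in
  the second part of the theorem. As a finite product of nilpotent algebras,
  $\ab{A}$ is nilpotent, so it has a Mal'cev term by (F1) and (F3). By
  Lemma~\ref{lem:product}, we may identify $\Con(\ab{A})$ with
  $\prod_{i=1}^s \Con(\ab{A}_i)$.

  \eqref{it:3}$\Rightarrow$\eqref{it:5}:
  This follows from Lemma~\ref{lem:arity} by contraposition.

  \eqref{it:5}$\Rightarrow$\eqref{it:4}:
  We argue as in \cite[Section~2]{AH}. Let $\delta, \eps \in \Con(\ab{A})$
  satisfy \eqref{eq:split}, and choose $i$ with $\delta_i < 1$. For
  $\alpha \in \Con(\ab{A}_i)$, let $\hat{\alpha}$ have the entry $\alpha$ in
  position $i$ and $0$ elsewhere. Since $\hat{1} \not\le \delta$, we have
  $\eps \le \hat{1}$, and hence $0 < \eps_i \le \delta_i < 1$. Applying
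  \eqref{eq:split} to $\hat{\alpha}$ gives $\alpha \le \delta_i$ or
  $\alpha \ge \eps_i$. So $\Con(\ab{A}_i)$ splits strongly.

  \eqref{it:4}$\Rightarrow$\eqref{it:3}:
  Let $\ab{B} := \ab{A}_i$, and let $\delta, \eps \in \Con(\ab{B})$ satisfy
  \eqref{eq:split}. Decreasing $\eps$, we may assume that it is an atom.
  Introduce coordinates on $B$ by Lemma~\ref{lem:coord}, and choose
  $b \in 0/\eps$ with $b \ne 0$ and $c \in B \setminus (0/\delta)$. Following
  \cite{AH}, define for $n \in \N$
  \[
    f_n(x_1,\ldots,x_n) :=
    \begin{cases}
      0 & \text{if some } x_l \text{ lies in } 0/\delta, \\
      b & \text{otherwise.}
    \end{cases}
  \]
  The value of $f_n$ depends only on the $\delta$-classes of the arguments and
  lies in $0/\eps$. Thus $f_n$ preserves all congruences below $\delta$ and all
  congruences above $\eps$, so $f_n \in \Comp(\ab{B})$. Since
  $\eps \le \delta$, the value depends only on the first $r-1$ components of
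  the arguments, and its own first $r-1$ components are $0$. Hence $f_n$ is
  triangular. It also satisfies \eqref{eq:and}. By Lemma~\ref{lem:degree}, the
  clone $D$ generated by $\Pol(\ab{B})$ and all $f_n$ is not finitely generated.

  Let $F_n$ be the operation on $A$ that acts as $f_n$ on the $i$th factor and
  as the first projection on the others. By Lemma~\ref{lem:product},
  $F_n \in \Comp(\ab{A})$. So the clone $C$ generated by $\Pol(\ab{A})$ and all
  $F_n$ lies in $\C(\ab{A})$. The operations that $C$ induces on the quotient
  $\ab{B}$ form the clone $D$, and any generating set of $C$ induces one of $D$.
  Therefore $C$ is not finitely generated.
\end{proof}

\end{document}
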